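\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\um}{\mathfrak{u}^{-}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
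\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uL}{\underline{L}}

\begin{document}

\title[Mod $p$ de Rham cohomology for $U(2,1)$]{A short proof of the generic concentration of mod $p$ de Rham cohomology for $U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortiz has shown that on the special fiber of a compact $U(2,1)$ Shimura variety at a split prime $p$, de Rham cohomology with coefficients in a generic $p$-restricted simple module lives only in degree $2$. This gives, for these varieties, the generic case of his de Rham version of the weight part of Serre's conjecture. We give a short proof, which splits extensions of flat bundles directly, using a highest weight argument and Katz's formula for the $p$-curvature. It needs no BGG decomposition and no theory of theta operators. It handles both alcoves at once with an explicit genericity constant, and it is unconditional at inert primes. We also recover Ortiz's description of the middle cohomology.
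\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we reprove the main theorem of \cite{Ort26a} by a more elementary method. We begin with its setting. Let $k=\overline{\mathbb{F}}_p$, with ring of Witt vectors $\breve{\Z}_p$. Let $\Sh/\breve{\Z}_p$ be the integral model of a compact PEL unitary Shimura variety of signature $(2,1)$ for an imaginary quadratic field $E$, at a neat level which is hyperspecial at $p$. Its special fiber $X$ is a smooth projective surface, and its group becomes $\GL_3\times\mathbb{G}_m$ over $k$.

The simple module $L(\lambda)$ of $p$-restricted highest weight $\lambda$ gives two coefficient systems. One is a flat bundle $\uL(\lambda)$ on $X$. The other is the \'etale local system $\underline{F}(\lambda)$ on the generic fiber attached to the Serre weight $F(\lambda)$, the restriction of $L(\lambda)$ to $\mathbb{F}_p$-points. For a maximal ideal $\m$ of the spherical Hecke algebra away from $p$ and the bad primes, put
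\begin{align*}
W_{\dR}(\m)&=\{\lambda:\HH^\bullet_{\dR}(X,\uL(\lambda))_\m\neq0\},\\
W(\m)&=\{F(\lambda):\HH^\bullet_{\et}(\Sh_{\overline{\Q}_p},\underline{F}(\lambda))_\m\neq0\}.
\end{align*}
The second set is the subject of the weight part of Serre's conjecture. Ortiz conjectures that the two sets correspond, and he reduces the generic case to the concentration of de Rham cohomology in middle degree. He proves this concentration when $p$ splits in $E$. When $p$ is inert he proves it assuming a vanishing theorem for coherent cohomology \cite[Thms 1.3, 4.4]{Ort26a}. We prove the following, with the notation of \S\ref{notation}.

\begin{theorem}[Theorems \ref{concentration} and \ref{filtration}, Corollary \ref{serre}]\label{main}
Let $p$ be split or inert in $E$, and let $\lambda\in X_1(T)$ be $5$-generic.
\begin{enumerate}
\item We have $\HH^i_{\dR}(X,\uL(\lambda))=0$ for $i\neq2$.
\item If $\lambda=\lambda_1$ is in the upper alcove, then $\HH^2_{\dR}(X,\uL(\lambda_1))$ has a descending $3$-step filtration with
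\begin{align*}
\mathrm{gr}^2&=\mathrm{coker}\,[\HH^0(X,\omega(\lambda_0+\eta))\xrightarrow{\theta}\HH^0(X,\omega(\lambda_1+\eta))],\\
\mathrm{gr}^1&=\HH^1(X,\uL_M(\mu_1+\eta)),\\
\mathrm{gr}^0&=\ker\,[\HH^2(X,\omega(\tilde\lambda_1)^\vee)\xrightarrow{\theta^*}\HH^2(X,\omega(\tilde\lambda_0)^\vee)].
\end{align*}
Here $\theta$ is the theta linkage map, and $\theta^*$ is the Serre dual of the theta linkage map for $\tilde\lambda_1$. Moreover, $\theta$ is injective and $\theta^*$ is surjective.
\item If $\HH^\bullet_{\et}(\Sh_{\overline{\Q}_p},\underline{F}(\lambda))_\m$ is concentrated in degree $2$, then $\lambda\in W_{\dR}(\m)$ if and only if $F(\lambda)\in W(\m)$.
\end{enumerate}
\end{theorem}

The hypothesis in (3) is also made in \cite[Prop 2.1]{Ort26a}. For generic $\m$ it is supplied by the torsion vanishing theorems of \cite{CS17,HL23,YZ25}. We do not discuss the results of \cite{Ort26a} on $\mathrm{GSp}_4$.

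The proof in \cite{Ort26a} is the only earlier one that we know of. For the lowest alcove it quotes Lan--Suh \cite{LS13}. For the upper alcove it constructs a filtered BGG resolution in a mod $p$ category $\cO$, and carries it to $X$ by a functor that passes through the crystalline topos. It then needs three further results: Yang's ampleness criterion \cite{Yan25}, the cone theorem of Goldring--Koskivirta \cite{GK18}, and the injectivity of $\theta$. The last of these is proved in \cite{Ort26b}, through a $p$th power relation between basic theta operators and a study of their restrictions to strata. We use none of these results. In particular, the injectivity of $\theta$ is for us a consequence of (1).

\subsection{Methods}
By duality, the content of (1) is that every extension of flat bundles $0\to\cO_X\to\cE\to\uL(\lambda)\to0$ splits. The Lie algebra $\g=\mathfrak{gl}_3$ acts on the sections of any flat bundle over the torsor $\cP$ of frames adapted to the Hodge filtration. We lift the highest weight vector of $L(\lambda)$ to a section of $\cE$ over $\cP$, and consider the $\g$-module $D$ that it generates. There are no automorphic forms whose weight is far from dominant, and this forces $D$ to be finite dimensional, with weights of size $O(p)$. The kernel of $D\to L(\lambda)$ consists of functions on $\cP$. But the $p$-curvature shows that a non-zero finite dimensional module of functions with generic infinitesimal character must have much larger weights. So $D=L(\lambda)$, which is the splitting.

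The proof of (1) occupies \S\S\ref{coherent}--\ref{middle}. Besides the basic geometry of $X$, it quotes Katz's $p$-curvature formula, Kodaira vanishing for liftable varieties, Curtis's theorem on restricted modules, and the Capelli determinant.

Several of the ideas have a history. Functions on $\cP$ are the algebraic version of nearly holomorphic forms, and the action of $\g$ on them is well known, see e.g.\ \cite{GPR23}. It is also what lies behind the dictionary between Verma modules and differential operators in \cite{Ort26b}. The finiteness of $D$ follows the classical presentation of simple modules by generators and relations \cite[\S21]{Hum72}. That the Hodge bundle is nef up to an error of order $1/p$, and that this yields vanishing theorems, is an idea from work of Alexandre \cite{Ale25} and unpublished work of Brunebarbe--Goldring--Koskivirta--Stroh. Proposition \ref{vanishing} is a weak form of results of the type found in \cite{GK18,Yan25}, weak enough to have a proof of a few lines. Finally, Frobenius twists of flat bundles appear in a related role in \cite[\S4.3]{Ort26a}, for $\mathrm{GSp}_4$.

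\subsection{Notation}\label{notation}
We assume $p\ge5$, as otherwise there are no $5$-generic weights. The factor $\mathbb{G}_m$ contributes only trivial flat line bundles, so until \S\ref{weights} we take $G=\GL_3/k$.
\begin{itemize}
\item Let $T\subset B\subset P$ be the diagonal torus, the upper triangular Borel and the $(2,1)$ block parabolic. Let $M=\GL_2\times\GL_1$ be the Levi of $P$. Let $e_{ij}\in\g$ be the matrix units. We put $x=e_{31}$, $y=e_{32}$ and $\um=kx\oplus ky$, so that $\g=\um\oplus\pp$.
\item For a weight $\kappa=(k_1,k_2,k_3)$ let $a_\kappa=k_1-k_2$, $b_\kappa=k_2-k_3$ and $\kappa^*=(-k_2,-k_1,-k_3)$. Let $\alpha_2=(0,1,-1)$, which is minus the weight of $y$, and let $\eta=(1,1,-2)$.
\item (Height) Let $h(\kappa)=k_1+k_2-2k_3=a_\kappa+2b_\kappa$. This grades every $T$-module. The group $M$ preserves heights, $x$ and $y$ lower them by $3$, and the part of height $\ge d$ of a $P$-module is a submodule.
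\item The set $X_1(T)$ consists of the $\lambda$ with $0\le a_\lambda,b_\lambda<p$. As in \cite{Ort26a}, $\lambda$ is \emph{$\epsilon$-generic} if $a_\lambda$, $b_\lambda$ and $a_\lambda+b_\lambda$ are at distance $>\epsilon$ from $p\Z$.
\item We write $L(\lambda)\subseteq V(\lambda)$ for the simple and dual Weyl modules of $G$, and $L_M(\kappa)\subseteq W(\kappa)$ for those of $M$. The last two agree if $a_\kappa<p$. For dominant $\lambda=(k_1,k_2,k_3)$ let $\tilde\lambda=(-k_3,-k_2,-k_1)$. Then $L(\lambda)^\vee=L(\tilde\lambda)$ and $L_M(\kappa)^\vee=L_M(\kappa^*)$.
\item (Upper alcove) A $5$-generic $\lambda_1\in X_1(T)$ is in the upper alcove if $n:=a_{\lambda_1}+b_{\lambda_1}+2-p$ is positive. We then put $\lambda_0=\lambda_1-(n,0,-n)$ and $\mu_i=\lambda_i-(b_{\lambda_i}+1)\alpha_2$. The module $L_M(\mu_1+\eta)$ is the one denoted $L_M(\tilde\mu_1)^\vee$ in \cite{Ort26a}.
\item A flat bundle is a vector bundle with an integrable connection. The absolute Frobenius of $X$ is $\Fr$.
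\end{itemize}

\section{Vanishing of coherent cohomology}\label{coherent}

We first recall what we need about $X$. By Morita equivalence and the polarization, the $\HH^1_{\dR}$ of the universal abelian scheme is a sum of copies of $\cH\oplus\cH^\vee$. Here $\cH$ is a flat bundle of rank $3$, with Hodge filtration
\[
0\to\omega\to\cH\to\cQ\to0,\qquad \operatorname{rank}\omega=2.
\]
All of this lifts to $\Sh$. Put $\cH^\sigma=\cH$ if $p$ is split, and $\cH^\sigma=\cH^\vee$ if $p$ is inert.
\begin{itemize}
\item[(G1)] The Kodaira--Spencer map $T_X\to\mathcal{H}om(\omega,\cQ)$ is an isomorphism, and $\det\omega\otimes\cQ^{-1}$ is ample \cite[Prop 2.3.5.2, Thm 7.2.4.1]{Lan13}.
\item[(G2)] The conjugate filtration is a horizontal exact sequence
\[
0\to\Fr^*\cQ\to\cH^\sigma\to\Fr^*\omega\to0.
\]
The $p$-curvature of $\cH^\sigma$ is a map $\Fr^*T_X\to\mathcal{H}om(\Fr^*\omega,\Fr^*\cQ)\subset\mathcal{E}nd(\cH^\sigma)$, equal up to sign to the Frobenius pullback of the Kodaira--Spencer map \cite[\S2.3, Thm 3.2]{Kat72}.
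\end{itemize}

Let $\pi:\cP\to X$ be the $P$-torsor of frames of $\cH$ whose first two vectors span $\omega$. A representation $W$ of $P$ gives a vector bundle $\underline{W}=\cP\times^PW$, which is flat when $W$ is a representation of $G$. The bundle attached to $W(\kappa)$ is
\[
\omega(\kappa)=\mathrm{Sym}^{a_\kappa}\omega\otimes(\det\omega)^{k_2}\otimes\cQ^{k_3},
\]
and $\Omega^2_X=\omega(\eta)$ by (G1). Let $Y=\cP/B$ be the $\mathbb{P}^1$-bundle of line bundle quotients of $\omega$. For $a_\kappa\ge0$, the line bundle $\cL(\kappa)=\cO_Y(a_\kappa)\otimes(\det\omega)^{k_2}\otimes\cQ^{k_3}$ has the same cohomology as $\omega(\kappa)$.

Put $N=c_1(\omega)$ and $\xi=c_1(\cO_Y(1))$. By (G2) we have $\pm c_i(\cH)=c_i(\Fr^*\cH)=p^ic_i(\cH)$, so the Chern classes of $\cH$ are torsion. (This argument is familiar from tautological rings, cf.\ \cite{WZ23}.) Up to numerical equivalence we get $c_1(\cQ)=-N$ and $c_2(\omega)=N^2$. Hence $N$ is ample on $X$, and
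\begin{equation}\label{classes}
c_1(\cL(\kappa))=a_\kappa\xi+b_\kappa N,\qquad K_Y=-2\xi+4N,\qquad \xi^2=\xi N-N^2.
\end{equation}
Since $N^3=0$, on each connected component of $Y$ we have $\xi^2N=\xi N^2>0$ and $\xi^3=0$.

\begin{lemma}\label{nef}
The class $(p-1)\xi+N$ is nef.
\end{lemma}
\begin{proof}
The class $\xi+tN$ is ample for $t\gg0$. Let $t\ge0$ be the least real number for which it is nef. Nefness means that $\deg\cL\ge-t\deg f^*N$ for every map $f:C\to X$ from a smooth projective curve and every line bundle quotient $\cL$ of $f^*\omega$.

For such an $\cL$, the power $\cL^p$ is a quotient of $f^*\cH^\sigma$ by (G2). So it receives a non-zero map from the pullback of one of $\omega$, $\cQ$, $\cQ^{-1}$ or $\omega^\vee=\omega\otimes(\det\omega)^{-1}$. In each case the image has degree at least $-(t+1)\deg f^*N$. Thus $p\deg\cL\ge-(t+1)\deg f^*N$. By minimality $t\le(t+1)/p$, that is, $t\le1/(p-1)$.
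\end{proof}

\begin{prop}\label{vanishing}
Let $\kappa$ be a weight, and write $a=a_\kappa$, $b=b_\kappa$.
\begin{enumerate}
\item If $\HH^0(Y,\cL(\kappa))\neq0$, then $a\ge0$ and $pb\ge-2a$. In particular $h(\kappa)\ge0$.
\item If $0\le a<p$ and $b\ge3$, then $\HH^i(X,\omega(\kappa+\eta))=0$ for $i>0$. Equivalently, $\HH^i(X,\omega(\kappa)^\vee)=0$ for $i<2$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), restricting to a general fiber of $Y\to X$ gives $a\ge0$. An effective divisor meets the square of a nef class non-negatively. So on a component where the section is non-zero,
\[
0\le(a\xi+bN)\big((p-1)\xi+N\big)^2=\big((2p-1)a+(p^2-1)b\big)\,\xi N^2 .
\]
We conclude because $(2p-1)/(p^2-1)\le2/p$.

For (2), the class of $\cL(\kappa+\eta)\otimes K_Y^{-1}$ is $(a+2)\xi+(b-1)N$ by \eqref{classes}. Since $(b-1)(p-1)>a+2$, it is a positive combination of the nef class of Lemma \ref{nef} and an ample class $\xi+tN$, so it is ample. The threefold $Y$ lifts to $\breve{\Z}_p$ and $p\ge\dim Y$. Hence $\HH^i(Y,K_Y\otimes\cL)=0$ for $i>0$ and every ample $\cL$ \cite[Cor 2.8]{DI87}. The last sentence of (2) is Serre duality.
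\end{proof}

\section{Concentration in middle degree}\label{middle}

\subsection{The module of functions on $\cP$}
By a $(\g,P)$-module we mean an algebraic $P$-module with a $P$-equivariant action of $\g$ that extends the derived action of $\pp$.

Let $\mathbf{s}$ be the tautological frame of $\pi^*\cH$, and write $\nabla\mathbf{s}=\mathbf{s}\vartheta$. The connection matrix is a $P$-equivariant map $\vartheta:T_\cP\to\g\otimes\cO_\cP$. It identifies the vertical tangent bundle with $\pp\otimes\cO_\cP$ in the usual way, and modulo $\pp$ it is the Kodaira--Spencer map. So it is an isomorphism by (G1). For $z\in\g$ let $\partial_z=\vartheta^{-1}(z)$. The integrability condition $d\vartheta+\vartheta\wedge\vartheta=0$ says that $[\partial_z,\partial_{z'}]=\partial_{[z,z']}$.

For a vector bundle $\cE$ on $X$ consider the $P$-module
\[
\cA(\cE)=\HH^0(\cP,\pi^*\cE),\qquad\text{and put } \cA=\cA(\cO_X).
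\]
If $\cE$ is flat, this is a $(\g,P)$-module, with $z$ acting by $\nabla_{\partial_z}$. The following properties come from the definitions and descent along $\pi$.
\begin{itemize}
\item[(A1)] For a representation $W$ of $P$ we have $\cA(\underline{W})=W\otimes\cA$ and $\Hom(\underline{W},\cE)=\Hom_P(W,\cA(\cE))$.
\item[(A2)] For a representation $V$ of $G$, the inclusion $V=V\otimes1\subset\cA(\underline{V})$ is $\g$-linear. For flat $\cE$, a map $\underline{V}\to\cE$ is horizontal if and only if the corresponding map $V\to\cA(\cE)$ is $\g$-linear.
\item[(A3)] The space of $B$-eigenvectors of weight $\kappa^*$ in $\cA$ is $\HH^0(Y,\cL(\kappa))$.
\end{itemize}
The part of $\cA$ of positive height is $B$-stable. It has no non-zero $B$-eigenvector, by (A3) and Proposition \ref{vanishing}(1). Hence
\begin{equation}\label{negative}
\text{all the weights of $\cA$ have height $\le0$.}
\end{equation}

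We will use the following standard facts about $\g$.
\begin{itemize}
\item[(R1)] (Curtis) The $L(\lambda)$ with $\lambda\in X_1(T)$ are simple over $\g$, and every simple restricted $\g$-module is one of them \cite[II.3.10, II.3.15]{Jan03}. So if $v\in L(\lambda)$ is a highest weight vector, then $L(\lambda)=k[x,y]W$, where $W$ is spanned by the $e_{21}^iv$ with $0\le i\le a_\lambda$. This $W$ is the part of greatest height. It is a $P$-submodule isomorphic to $W(\lambda)$, and it maps isomorphically to $L(\lambda)/\um L(\lambda)$.
\item[(R2)] (Capelli) There is a polynomial $\mathrm{Cap}(t)$ with coefficients in the center of $U\g$ which acts on a $B$-eigenvector of weight $\kappa$ by $c_\kappa(t)=(t+k_1+2)(t+k_2+1)(t+k_3)$. It is the reduction of the Capelli determinant \cite{HU91}, which is defined over $\Z$.
\end{itemize}

\begin{lemma}\label{singular}
Let $v$ be a $B$-eigenvector of weight $\kappa$ in a $(\g,P)$-module. If $0<r<p$ and $r\equiv b_\kappa+1 \bmod p$, then $y^rv$ is a (possibly zero) $B$-eigenvector of weight $\kappa-r\alpha_2$.
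\end{lemma}
\begin{proof}
We check that both simple root groups fix $y^rv$. The root group of $e_{12}$ commutes with $y$. For the other one, $e_{23}y^rv=r(b_\kappa+1-r)y^{r-1}v=0$, so the divided powers $e_{23}^{(i)}$ with $0<i<p$ kill $y^rv$. Those with $i\ge p>r$ kill it too, because $U\g\cdot v$ is $B$-stable and its weights are $\le\kappa$.
\end{proof}

\subsection{Finite dimensional submodules}
The next proposition is where the $p$-curvature enters.

\begin{prop}\label{deep}
Let $\lambda$ be $5$-generic. Let $S\subset\cA$ be a non-zero finite dimensional $(\g,P)$-submodule on which $\mathrm{Cap}(t)$ acts by $c_\lambda(t)$. Then $S$ has a weight of height $\le-9p$.
\end{prop}
\begin{proof}
Choose a simple $\g$-submodule of $S$. The central elements $e_{ij}^p$ with $i\ne j$ are nilpotent on $S$, so they kill it. The elements $e_{ii}^p-e_{ii}$ kill every $T$-module. So this submodule is restricted, and by (R1) it is isomorphic to $L'=L(\lambda')$ for some $\lambda'\in X_1(T)$.

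By (R2) we have $c_{\lambda'}(t)=c_\lambda(t)$ in $k[t]$. Comparing differences of roots, each of $a_{\lambda'}+1$ and $b_{\lambda'}+1$ is congruent mod $p$ to one of
\[
\pm(a_\lambda+1),\qquad\pm(b_\lambda+1),\qquad\pm(a_\lambda+b_\lambda+2).
\]
These are at distance $\ge4$ from $p\Z$, so $a_{\lambda'},b_{\lambda'}\ge3$. Put $\kappa=\lambda'$ if $p$ is split, and $\kappa=\tilde\lambda'$ if $p$ is inert. Then $h(\kappa)\ge9$, and $\uL'$ is the flat bundle obtained by applying the representation $L(\kappa)$ to $\cH^\sigma$.

Take a local frame of $\cH^\sigma$ whose last vector spans $\Fr^*\cQ$. By (G1) and (G2), the image of the $p$-curvature in this frame is exactly $\um\otimes\cO_X$. The $p$-curvature of $\uL'$ is obtained from it through the action of $\g$ on $L(\kappa)$. So the coinvariants of $\uL'$ under its $p$-curvature form the bundle obtained by applying $L(\kappa)/\um L(\kappa)=W(\kappa)$ to the pair $(\Fr^*\omega,\Fr^*\cQ)$. This is $\mathcal{C}=\Fr^*\omega(\kappa)$. It is the bundle attached to the Frobenius twist of $W(\kappa)$, which has height $p\,h(\kappa)\ge9p$. By (A1) and \eqref{negative}, all the weights of $\cA(\mathcal{C}^\vee)$ have height $\le-9p$.

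The non-zero space $\Hom_\g(L',S)$ is $T$-stable, so it contains a non-zero weight vector $j$. This is an injective map $L'\to S$. Since the $\partial_z$ span $T_\cP$, it extends to a horizontal map $\pi^*\uL'\to\cO_\cP$. The target has zero $p$-curvature and $\pi$ is smooth, so this map factors through $\pi^*\mathcal{C}$. In other words
\[
j\in\cA(\mathcal{C}^\vee)\subset\cA(\uL'^{\vee})=\Hom_k(L',\cA).
\]
Thus $j$ lowers heights by at least $9p$. Now apply $j$ to the lowest weight vector of $L'$, which has height $\le0$.
\end{proof}

\subsection{Splitting extensions}
We can now prove the first part of Theorem \ref{main}. We use Poincar\'e duality, $\HH^i_{\dR}(X,\cE)^\vee\cong\HH^{4-i}_{\dR}(X,\cE^\vee)$. In characteristic $p$ this is an instance of Serre duality: the Frobenius pushforwards of the two de Rham complexes are linear, and they are in duality through the wedge product and the Cartier operator.

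\begin{theorem}\label{concentration}
If $\lambda\in X_1(T)$ is $5$-generic, then $\HH^i_{\dR}(X,\uL(\lambda))=0$ for $i\neq2$.
\end{theorem}
\begin{proof}
Write $L=L(\lambda)$, $a=a_\lambda$ and $b=b_\lambda$, so that $6\le a,b\le p-6$. The hypothesis is stable under $\lambda\mapsto\tilde\lambda$. By duality it is therefore enough to show that $\HH^i_{\dR}(X,\uL^\vee)=0$ for $i=0,1$.

A horizontal section of $\uL^\vee$ is a $(\g,P)$-map $L\to\cA$. It vanishes by \eqref{negative}, since $L$ is generated by a vector of positive height. A class in $\HH^1_{\dR}(X,\uL^\vee)$ is an extension of flat bundles
\[
0\to\cO_X\to\cE\to\uL\to0,
\]
and we must split it. It gives an exact sequence of $(\g,P)$-modules $0\to\cA\to\cA(\cE)\to\cA(\uL)$.

\emph{Step 1: lifting the highest weight vector.} Let $v\in W\subset L$ be as in (R1). We have $\HH^1(X,\omega(\lambda)^\vee)=0$ by Proposition \ref{vanishing}(2). So the inclusion $\omega(\lambda)=\underline{W}\subset\uL$ lifts to an $\cO_X$-linear map to $\cE$. By (A1) this lifts $W$ isomorphically to a $P$-submodule $\widehat{W}\subset\cA(\cE)$. Let $\hat v\in\widehat{W}$ be the lift of $v$, and put
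\[
D=U\g\cdot\hat v=k[x,y]\widehat{W}\subset\cA(\cE).
\]
This is a $(\g,P)$-submodule, which maps onto $L\subset\cA(\uL)$ with kernel $S=D\cap\cA$.

\emph{Step 2: the relation $y^{b+1}\hat v=0$.} By Lemma \ref{singular}, $y^{b+1}\hat v$ is a $B$-eigenvector of weight $\mu=\lambda-(b+1)\alpha_2$. As $\mu$ is not a weight of $L$, this vector lies in $\cA$. By (A3) it is a section of $\cL(\mu^*)$. We have $a_{\mu^*}=a+b+1<2p$ and $b_{\mu^*}=1-a\le-5$, so it is zero by Proposition \ref{vanishing}(1).

\emph{Step 3: bounding $D$.} In $U\g$ we have
\[
y^{r+1}e_{21}=e_{21}y^{r+1}+(r+1)xy^r .
\]
So if $y^r$ kills a vector $w$, then $y^{r+1}$ kills $e_{21}w$. Starting from Step 2, we find that $y^{a+b+1}$ kills $\widehat{W}$. So does $x^{a+b+1}$, since $x$ and $y$ are conjugate under $M$. Therefore $D$ is spanned by the $x^iy^j\widehat{W}$ with $i,j\le a+b$. It is finite dimensional, and its weights have height at least
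\[
(a+2b)-6(a+b)=-5a-4b>-9p.
\]

\emph{Step 4: the splitting.} By (R2), $\mathrm{Cap}(t)$ acts on $D$ by $c_\lambda(t)$. Step 3 and Proposition \ref{deep} now force $S=0$. The inverse of $D\to L$ is a $(\g,P)$-map $L\to\cA(\cE)$, which by (A2) is a horizontal splitting of $\cE$.
\end{proof}

\begin{remark}
In \cite[\S4.1]{Ort26a} it is observed that for $\lambda=(p,p-1,1)$ the space $\HH^0(X,\omega(1,1,0))$ embeds in $\HH^1_{\dR}(X,\uL(\lambda))$. For this weight $c_\lambda(t)=c_0(t)$. So the module $L'$ in the proof of Proposition \ref{deep} may be trivial, and then the $p$-curvature gives no information.
\end{remark}

\section{Cohomological consequences}

\subsection{The middle cohomology}
Let $\lambda_1\in X_1(T)$ be $5$-generic and in the upper alcove. Write $L=L(\lambda_1)$, $a=a_{\lambda_1}$, $b=b_{\lambda_1}$ and $n=a+b+2-p$. Then $0<n<a+1<p$, and both $a_{\lambda_0}=p-b-2$ and $b_{\lambda_0}=p-a-2$ are at least $4$.

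We recall how the theta linkage map is defined. For a representation $W$ of $P$ let $\Ver(W)=U\g\otimes_{U\pp}W$. For $U\subseteq X$ open, let $\cA_U=\HH^0(\pi^{-1}U,\cO_\cP)$. Then
\begin{equation}\label{verma}
\HH^0(U,\underline{W}^\vee)=\Hom_P(W,\cA_U)=\Hom_{\g,P}(\Ver(W),\cA_U),
\end{equation}
so maps of Verma modules induce differential operators. Let $W_i=W(\lambda_i+\eta)^\vee$. It is a simple Weyl module for $M$, with a highest weight vector $v_i$ of weight $\kappa_i=(\lambda_i+\eta)^*$. We have $\kappa_1=\kappa_0-n\alpha_2$ and $b_{\kappa_0}+1=n-p$. The $\kappa_1$-weight space of $\Ver(W_0)$ is spanned by $y^nv_0$, which is a $B$-eigenvector by Lemma \ref{singular}. So up to a scalar there is exactly one non-zero map $\Ver(W_1)\to\Ver(W_0)$, namely $v_1\mapsto y^nv_0$. The operator that it induces is the theta linkage map
\[
\theta:\omega(\lambda_0+\eta)\to\omega(\lambda_1+\eta).
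\]
In terms of (A3) it is simply $f\mapsto y^nf$.

\begin{theorem}\label{filtration}
Part (2) of Theorem \ref{main} holds, and the filtration there is the Hodge filtration, reindexed.
\end{theorem}
\begin{proof}
By (G1), $\uL\otimes\Omega^q_X$ is the bundle attached to $C^q=\Hom_k(\wedge^q(\g/\pp),L)$. The Hodge filtration $\Fil^r$ of the de Rham complex is given by the parts of height $\ge3r-2a-b$. Its associated graded is the linear complex attached to the Koszul complex of $\um$ acting on $L$. We first compute the cohomology $\HH^q(\um,L)$ of the latter. By (R1), applied to $L^\vee$ and to $L$,
\[
\HH^0(\um,L)=W(\tilde\lambda_1)^\vee,\qquad\HH^2(\um,L)=W(\lambda_1+\eta).
\]
By Weyl's character formula, the Koszul complex of $V(\lambda_i)$ has Euler characteristic
\[
[W(\tilde\lambda_i)^\vee]-[W(\mu_i+\eta)]+[W(\lambda_i+\eta)]
\]
in the Grothendieck group of $M$. We have $[L]=[V(\lambda_1)]-[V(\lambda_0)]$, see \cite[Prop 3.18]{Her09}. We also have $[L_M(\mu_1)]=[W(\mu_1)]-[W(\mu_0)]$, which is the decomposition of $\mathrm{Sym}^{p+n-1}$ for $\GL_2$. Hence
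\[
[\HH^1(\um,L)]=[W(\tilde\lambda_0)^\vee]+[L_M(\mu_1+\eta)]+[W(\lambda_0+\eta)].
\]
These five simple modules have distinct heights. So $\Fil^r/\Fil^{r+1}$ is acyclic except for five values of $r$, where it has a single cohomology sheaf:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
r&0&n&a+1&p&p+n\\\hline
\text{sheaf}&\omega(\tilde\lambda_1)^\vee&\omega(\tilde\lambda_0)^\vee&\uL_M(\mu_1+\eta)&\omega(\lambda_0+\eta)&\omega(\lambda_1+\eta)\\
q&0&1&1&1&2\\
i&2&2&1&0&0
\end{array}
\]
Here $q$ is the degree of the sheaf in the complex, and $i$ is the only degree in which the sheaf can have cohomology. For the four outer columns the value of $i$ comes from Proposition \ref{vanishing}(2). The middle sheaf and its Serre dual embed in bundles $\omega(\kappa)$ with $a_\kappa=a+b+1$, and with $b_\kappa=1-b$ and $1-a$ respectively. So neither has sections, by Proposition \ref{vanishing}(1).

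The Hodge spectral sequence thus has five terms, in total degrees $2,3,2,1,2$. A differential increases $r$, and raises the total degree by $1$. So the only possible ones are a map $d'$ from the first term to the second, and a map $d$ from the fourth to the fifth. The graded pieces of $\HH^2_{\dR}$ are then $\ker d'$, the middle term, and $\operatorname{coker}d$. By Theorem \ref{concentration}, $d$ is injective and $d'$ is surjective.

It remains to identify the two maps. Poincar\'e duality respects the Hodge filtrations, so up to sign $d'$ is the Serre dual of the map $d$ for $\tilde\lambda_1$. The map $d$ is the effect on global sections of the connecting map of cohomology sheaves $\delta:\omega(\lambda_0+\eta)\to\omega(\lambda_1+\eta)$ for
\[
0\to\Fil^{p+n}\to\Fil^p\to\Fil^p/\Fil^{p+n}\to0.
\]
Evaluate differential forms on the vector fields $\partial_z$. By \eqref{verma} and Cartan's formula, this identifies the de Rham complex over $U$ with $\Hom_{\g,P}(-,\cA_U)$ applied to the Chevalley--Eilenberg complex $\Ver((C^\bullet)^\vee)$. The sequence above then comes from a sequence of subquotient complexes
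\[
0\to K'\to K\to\Ver(W_1)[2]\to0 .
\]
As $\Ver$ is exact, our computation of Koszul cohomology shows that the only homology of $K'$ is $\HH_1(K')=\Ver(W_0)$. Let $\phi:\Ver(W_1)\to\Ver(W_0)$ be the connecting map. A cocycle $K'_1=K_1\to\cA_U$ represents the section $f:\HH_1(K')\to\cA_U$ that it induces, and its coboundary in $\Fil^p$ is $f\circ\phi$. So $\delta$ is induced by $\phi$, and $d=c\,\theta$ for some $c\in k$. Since $d$ is injective, either $c\neq0$ or the source of $d$ is zero. In both cases $\theta$ is injective on global sections and has the same image as $d$.
\end{proof}

\subsection{Serre weights}\label{weights}
The passage to \'etale cohomology is the Euler characteristic argument of \cite[Prop 2.1]{Ort26a}, which we include for completeness.

\begin{cor}\label{serre}
For $5$-generic $\lambda\in X_1(T)$ and any $\m$,
\[
\dim\HH^2_{\dR}(X,\uL(\lambda))_\m=\sum_i(-1)^i\dim\HH^i_{\et}(\Sh_{\overline{\Q}_p},\underline{F}(\lambda))_\m .
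\]
In particular, part (3) of Theorem \ref{main} holds.
\end{cor}
\begin{proof}
For an algebraic representation $V$ over $k$, let $\chi_{\dR}(V)$ and $\chi_{\et}(V)$ be the Euler characteristics of the two cohomologies localized at $\m$. Both are additive in $V$. If $V$ lifts to $\breve{\Z}_p$, both can be computed from the lift after inverting $p$. They are then equal, by the Hecke equivariant comparisons of de Rham and \'etale cohomology with Betti cohomology over $\mathbb{C}$. Dual Weyl modules lift, and they generate the Grothendieck group, so $\chi_{\dR}=\chi_{\et}$. Take $V=L(\lambda)$ and apply Theorem \ref{concentration}.
\end{proof}

\end{document}
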